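\documentclass[aps,prb,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Exact Ground State Domains of Diluted Ising Antiferromagnets in Weak Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the density, the size and the structure of the ground state
domains of the site-diluted Ising antiferromagnet in a field (DAFF) as the
field $B$ tends to zero. The results are proved in every dimension $d\ge2$
and for every concentration between the percolation threshold and one. The
density of field-induced domains, the density of broken bonds and the excess
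magnetisation all equal $\exp[-(1+o(1))\Phi(B)]$, where $\Phi$ is given in
terms of percolation quantities and is of order $B^{-(2d-2)/(2d-1)}$.

The size distribution has a lower cut-off $\exp[-\mathrm{const}/(B^2V)]$ and
is concentrated on sizes $V$ of order $B^{-2d/(2d-1)}$. A typical domain is
compact, its wall is a single bond, and its magnetisation is of order
$V^{1-1/(2d)}$. This differs from the fractal domains found numerically in
strong fields, and also from the Imry--Ma domains that were expected in weak
fields. In the random field Ising model (RFIM) the density of domain walls
vanishes with a strictly larger exponent.
\end{abstract}

\keywords{Ising models, random magnets, percolation, rigorous results}
\maketitle

\section{INTRODUCTION}

The diluted Ising antiferromagnet in a uniform field (DAFF) is the standard
experimental counterpart of the random field Ising model (RFIM)
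\cite{fishman}. How far the correspondence extends to the domains of the two
systems is a separate question.

Esser, Nowak and Usadel \cite{esser} studied it with numerically exact ground
states. For the DAFF they found fractal domains whose sizes follow a power
law with an exponential cut-off, and whose magnetisation and wall energy are
nearly proportional to the volume. Their fields were of the order of the
coupling constant. For weak fields they proved that a domain with a broken
bond has at least $1/B$ spins. They regarded the Imry--Ma picture \cite{imry}
as plausible in that limit, which they could not reach and left open.

Later numerical work treated the degeneracy of the ground states
\cite{hartmann} and the percolation of RFIM domains \cite{seppala}. The
rigorous theory has concentrated on the RFIM. Weak disorder preserves order
for $d\ge3$ \cite{imbrie,dingzhuang} and destroys it for $d=2$
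\cite{aizenman}, beyond a length determined by Ding and Wirth \cite{wirth}.
There are also recent theorems on the pure antiferromagnet in a field and on
the disordered hard-core model \cite{recent}. We know of no corresponding
result on the domain statistics of the DAFF.

Here we solve the weak-field problem for the DAFF and compare it with the
RFIM. The dominant domains turn out to be rare pieces of the lattice that
hang on one bond and have an unusually large sublattice imbalance.

In units of the coupling constant the DAFF on $\Z^d$ has the Hamiltonian
\begin{equation}
H=\sum_{\langle xy\rangle}\epsilon_x\epsilon_y\sigma_x\sigma_y
  -B\sum_x\epsilon_x\sigma_x ,\qquad \sigma_x=\pm1 .
\end{equation}
Sites are occupied ($\epsilon_x=1$) independently with probability $p$.
Throughout, $d\ge2$ and $p_c<p<1$, where $p_c$ is the site percolation
threshold. Let $(-1)^x$ be the parity of $x$ and put $\tau_x=(-1)^x\sigma_x$.
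A bond between occupied sites is \emph{broken} if $\tau$ differs at its ends.
A \emph{domain} is a maximal connected set of occupied sites with constant
$\tau$. It is \emph{proper} if it has a broken bond on its boundary. The
other domains are whole percolation clusters, which exist already at $B=0$.

The RFIM has the Hamiltonian
\begin{equation}
H=-\sum_{\langle xy\rangle}\sigma_x\sigma_y-\sum_xB_x\sigma_x ,
\end{equation}
with independent symmetric fields $B_x$, either Gaussian of variance
$\Delta^2$ or equal to $\pm\Delta$.

By a \emph{ground state} we mean a translation invariant joint law of
disorder and spins under which no finite spin flip lowers the energy. Weak
limits of uniformly chosen ground states on tori are examples. All our
estimates are uniform in this choice, so degeneracy plays no role.

The mechanism is an optimal fluctuation in the sense of Lifshitz and
Griffiths \cite{griffiths}. The proofs use block arguments from percolation
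theory \cite{kesten,penrose} and the concatenation of clusters \cite{kunz}.
Large domain walls are controlled by a single-contour estimate of the kind
introduced for the RFIM in \cite{ffs}. We obtain it from an explicit flow,
using the duality between cuts and flows that also underlies the algorithm of
\cite{esser}. The main new ingredient is Proposition~\ref{prop:md}, on the
sublattice imbalance of a large finite cluster.

Distances are in the maximum norm, $\Lambda_n(x)$ is the cube of radius $n$
around $x$, and $\Lambda_n=\Lambda_n(0)$. Constants $c,C>0$ may depend on
$d$, $p$ and fixed exponents, and $f\asymp g$ means $cg\le f\le Cg$. We put
\begin{equation}
\alpha=\frac{d-1}{d},\qquad \zeta=\frac{2d-2}{2d-1},\qquad
V_*=B^{-2d/(2d-1)} .
\end{equation}

\section{DISTRIBUTION OF DOMAIN SIZES}

\subsection{DAFF}

For a finite set $A$ let $m(A)=\sum_{x\in A}(-1)^x$. If $A$ is occupied,
$\partial A$ denotes the set of bonds from $A$ to \emph{occupied} sites
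outside $A$. The full lattice edge boundary is $\partial_0A$. We call a
finite connected occupied set \emph{$b$-unstable} if
\begin{equation}
1\le|\partial A|\le b\,|m(A)| .
\end{equation}
Flipping a domain cannot lower the energy. Hence every finite proper domain
is $B$-unstable, as observed in \cite{esser}.

The \emph{root} of a finite set is its lexicographically first site. Let
$N_B(V)$ be the probability that the origin is the root of a proper domain
with $V$ sites, and let $n(B)=\sum_VN_B(V)$. Let $\rho(B)$ be the number of
broken bonds per site, and $M(B)=\EE\,\epsilon_0\sigma_0$.

Write $\cC$ for the percolation cluster of the origin, $\cC_\infty$ for the
infinite cluster and $P_\infty$ for its density. Let $q_V$ be the probability
that $|\cC|=V$ and the origin is its root, that is, the usual cluster number.
Define
\begin{gather}
M_0=\EE\Big[\frac{|m(\cC)|}{|\cC|};\,0<|\cC|<\infty\Big],\qquad
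\kappa=\frac1{P_\infty}\sum_x(-1)^x\,
 \mathrm{Cov}\big(\mathbf 1_{0\in\cC_\infty},\mathbf 1_{x\in\cC_\infty}\big),\\
I_B(V)=-\log q_V+\frac1{2\kappa B^2V},\qquad \Phi(B)=\min_{V\ge1}I_B(V).
\end{gather}
Here $M_0$ is the magnetisation due to the alignment of whole finite
clusters. We show below that $0<\kappa<\infty$.

\begin{theorem}\label{thm:size}
Fix $\delta>0$ and let $B\to0$.
\begin{itemize}
\item[(a)] Each of $n(B)$, $\rho(B)$ and $M(B)-M_0$ equals
$\exp[-(1+o(1))\Phi(B)]$, and $\Phi(B)\asymp B^{-\zeta}$.
\item[(b)] Uniformly for $B^{-1-\delta}\le V\le B^{-d+\delta}$, we have
$N_B(V)\le\exp[-(1-o(1))I_B(V)]$.
\item[(c)] Uniformly for $B^{-1-\delta}\le V\le V_*$, we have
$-\log\sum_{V'\le V}N_B(V')\asymp 1/(B^2V)$.
\end{itemize}
\end{theorem}

The rest of this subsection contains the proof.

\subsubsection{Percolation estimates and cells}

We use four published facts on site percolation with $p_c<p<1$. They extend
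down to $p_c$ by the theorem of Grimmett and Marstrand \cite{gm}.
\begin{itemize}
\item[(P1)] $e^{-CV^\alpha}\le q_V\le e^{-cV^\alpha}$ for all $V\ge1$
\cite{ads,kesten}.
\item[(P2)] $\PP(n\le\operatorname{diam}\cC<\infty)\le Ce^{-cn}$ \cite{ccn}.
\item[(P3)] With probability at least $1-Ce^{-cn}$, the occupied sites of
$\Lambda_n$ form exactly one component of diameter at least $n/2$, and this
component touches all faces \cite{penrose}.
\item[(P4)] Half-spaces percolate \cite{gm}, and the infinite cluster is
unique \cite{akn}.
\end{itemize}
Uniqueness persists when finitely many sites are made vacant. So removing a
finite set from $\cC_\infty$ leaves exactly one infinite component.

By (P1), $\Phi(B)\asymp B^{-\zeta}$, every minimiser of $I_B$ is of order
$V_*$, and at a minimiser both terms of $I_B$ are of order $\Phi(B)$.
Evaluating $I_B$ at a minimiser of $I_{B/\lambda}$, and conversely, gives
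\begin{equation}\label{eq:scale}
\big(1+c(\lambda-1)\big)\Phi(B)\le\Phi(B/\lambda)\le\lambda^2\Phi(B),
\qquad 1\le\lambda\le2 .
\end{equation}

Let $r$ be a large integer. Put $\chi_x=1$ if $x$ is joined by an occupied
path to distance $r$, and $\chi_x=0$ otherwise. Tile $\Z^d$ periodically by
cubes of side $\ell=2r^{d+2}$, called \emph{cells}. Each cell \emph{touches}
$3^d-1$ others. A cell $Q$ is \emph{good} if, for every $x$ within distance
$r$ of $Q$,
\begin{itemize}
\item some site of $\Lambda_{r-1}(x)$ has $\chi=1$, and
\item all sites of $\Lambda_r(x)$ with $\chi=1$ are connected inside
$\Lambda_{2r}(x)$.
\end{itemize}
Otherwise $Q$ is \emph{bad}. Goodness depends only on the sites within
distance $3r$ of $Q$. By (P3), any $j$ given cells are all bad with
probability at most $e^{-crj}$.

Moving $x$ in unit steps shows that all sites of a good cell with $\chi=1$
are connected within distance $3r$ of the cell, to each other and to every
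touching cell. This gives the following property.
\begin{itemize}
\item[$(*)$] Let $A$ be an occupied set on which $\chi=1$. Suppose that $A$
meets a good cell $Q$, and that no bond of $\partial A$ lies within distance
$3r$ of $Q$. Then $A\cap Q=\{x\in Q:\chi_x=1\}$, and $A$ meets all cells
touching $Q$.
\end{itemize}
In the next two parts $r=\lceil\log^4V\rceil$. A union bound then gives, for
$k\ge1$,
\begin{equation}\label{eq:bad}
\PP(\text{more than $k$ bad cells meet }\Lambda_{V^2})\le e^{-crk}.
\end{equation}

\subsubsection{Cluster numbers}

An \emph{animal} is a finite connected subset $A$ of $\Z^d$. Its weight
$w(A)$ is the probability that it is a cluster. Let $q_V(t)$ be the total
weight of the animals with root $0$, size $V$ and $|m|\ge t$.

\begin{lemma}\label{lem:glue}
For $n\ge0$, $q_{V+n}(t-2)\ge e^{-C(1+n^\alpha)}q_V(t)$.
\end{lemma}

\begin{proof}
Let $x$ be the lexicographically last site of $A$. If $n\le2$, append $n$
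sites at $x$ in the direction $e_1$. Otherwise take an animal $A'$ of size
$n-2$ and attach it in one of two ways:
\begin{itemize}
\item add $x+e_1$ and $x+2e_1$, and put the root of $A'$ at $x+3e_1$;
\item add $x+e_1$, put the root of $A'$ at $x+2e_1$, and append one site in
the direction $e_1$ at the last site of $A'$.
\end{itemize}
The two positions give opposite signs to $m(A')$. Choose the one that agrees
with the sign of $m(A)$. The result has weight at least $c\,w(A)w(A')$ and
arises from at most two pairs $(A,A')$. Now sum and use (P1).
\end{proof}

\begin{lemma}\label{lem:reg}
Fix $0<\eta<1/d$ and let $V\to\infty$.
\begin{itemize}
\item[(a)] Apart from a set of total weight $\exp(-cV^\alpha\log^2V)$, every
animal of size $V$ with root $0$ has at least $V^{1-\eta}$ sites in some cube
of volume at most $V^{1-\eta/4}$.
\item[(b)] $\log q_{V'}=\log q_V+o(V^\alpha)$ uniformly for
$V\le V'\le V+V^{1-2\eta}$.
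\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $|\cC|=V$ and let $J$ be the set of cells that $\cC$ meets. By $(*)$,
a cell of $J$ with a neighbour outside $J$ is bad. By (\ref{eq:bad}) with
$k=V^\alpha/\sqrt r$, we may assume that $J$ has at most $2dV^\alpha$
boundary faces.

Group the cells into cubes of $n^d$ cells, with
$n=\lfloor V^{(1-\eta/2)/d}\rfloor$. Suppose $J$ fills less than half of each
cube. The isoperimetric inequality in a cube then gives at least
$c|J|/n\ge cV/(n\ell^d)\gg V^\alpha$ boundary faces, a contradiction. So some
cube contains at least $n^d/2$ sites of $\cC$.

(b) Lemma~\ref{lem:glue} gives the lower bound on $q_{V'}$. For the upper
bound, (a) and (P1) show that half of the weight $q_{V'}$ is carried by
animals $A$ that have a cube $P$ as in (a). Let $S$ be the surface layer of
$P$, so that $|S|=o(V^\alpha)$. Then $(A\setminus P)\cup S$ is an animal, of
size between $V-o(V)$ and $V$.

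Fix $P$ and $E=A\setminus P$. The events $\{\cC=A\}$ are disjoint. Each of
them implies that $E$ is occupied and that its neighbours outside $P\cup E$
are vacant. Their total probability is therefore at most
$e^{C|S|}w(E\cup S)$. There are only polynomially many choices for $P$, and
for the root and the size of $E\cup S$. Hence
$q_{V'}\le e^{o(V^\alpha)}q_{V''}$ for some $V''\in[V-o(V),V]$. Finally
$q_{V''}\le e^{o(V^\alpha)}q_V$ by Lemma~\ref{lem:glue}.
\end{proof}

\subsubsection{Sublattice imbalance of a finite cluster}

\begin{proposition}\label{prop:md}
We have $0<\kappa<\infty$. For fixed $\eta>0$, uniformly in
$0\le t\le V^{1-\eta}$,
\begin{equation}
\log q_V(t)=\log q_V-\frac{t^2}{2\kappa V}+o\Big(V^\alpha+\frac{t^2}V\Big)
\qquad(V\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
By (P2) the covariances in $\kappa$ decay exponentially. Thus
$\mathrm{Var}\,m(\cC_\infty\cap Q)/|Q|\to\kappa P_\infty$ for growing cubes
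$Q$. To see that $\kappa>0$, reveal all sites except those $y\in3\Z^d$ whose
$3^d-1$ surrounding sites are occupied. The hidden sites remain independent,
and each affects only its own membership in $\cC_\infty$. A positive density
of them are surrounded by sites of $\cC_\infty$. So the variance is at least
$c|Q|$.

We may assume $\eta\le1/(2d)$, and we allow $t\le2V^{1-\eta}$. Put
$I=V^\alpha+t^2/V\le5V^{1-2\eta}$ and $k=I/\sqrt r$. Call an event
\emph{negligible} if its probability is at most $\exp(-cI\log^2V)$. By (P1)
this is much smaller than $q_Ve^{-t^2/(2\kappa V)}$.

\emph{Step 1: conditioning.} The \emph{core} of a cell consists of its sites
at distance more than $3r$ from its complement. Let $\cG$ be generated by the
sites outside all cores, the list of bad cells, and the cores of the bad
cells. A core influences neither the goodness of other cells nor $\chi$ in
other cells. Given $\cG$, the cores of the good cells are therefore
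independent, and so are the pairs
\[
m_Q=\sum_{x\in Q}(-1)^x\chi_x,\qquad v_Q=\sum_{x\in Q}\chi_x .
\]
Let $J$ be the set of cells met by $\cC$. Let $R$ be the event that the
origin is the root of $\cC$ and $3^d\le|J|\le2V$. On $R$ we have $\chi=1$ on
$\cC$ and $\cC\subset\Lambda_{V^2}$. We claim that $R$ is $\cG$-measurable,
and that on $R$ so are $J$ and the part of $\cC$ in bad cells.

It suffices to change the core of one good cell $Q$, keeping $Q$ good.
Consider an occupied path between sites outside $Q$. Each visit to the core
begins and ends at surface sites of $Q$ with $\chi=1$. These values of $\chi$
do not depend on the core, so the two sites are still connected after the
change. Connections between sites outside $Q$ are thus unchanged.

If $\cC$ meets $Q$, then by $(*)$ it also meets $Q-\ell e_1$. So the root is
not in $Q$. It follows that $\cC\setminus Q$, the set $J$ and the root are
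unchanged, which proves the claim.

By $(*)$, on $R$ the pair $(m(\cC),|\cC|)$ is therefore the sum of
$(m_Q,v_Q)$ over the good cells of $J$, plus a $\cG$-measurable term from the
bad cells.

\emph{Step 2: one cell.} Put
\[
\mu_Q=\EE[m_Q|\cG],\qquad \nu_Q=\mathrm{Var}(m_Q|\cG),\qquad
u_Q=\EE[v_Q|\cG].
\]
These depend only on the sites within distance $3r$ of $Q$. Since $\ell$ is
even, $\EE\mu_Q=0$.

Write $m_Q=m'+m''$, where $m'$ comes from the sites at distance more than
$4r$ from the complement of $Q$. Both parts have mean zero, and
$\EE(m'')^2\le C\ell^{d-1}r^{d+1}\le C\ell^d/r$. The part $m'$ depends only
on the core. Given the sites outside the cores, its integrals over the events
``$Q$ good'' and ``$Q$ bad'' therefore cancel. Hence
$\EE\big|\EE[m'|\cG]\big|\le2\ell^de^{-cr}$. Together with (P2) this gives
\begin{equation}\label{eq:moments}
\EE\mu_Q^2\le C\ell^d/r,\qquad
\EE\nu_Q=(\kappa P_\infty+o(1))\ell^d,\qquad
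\EE u_Q=(P_\infty+o(1))\ell^d .
\end{equation}

\emph{Step 3: sums over cells.} Consider the sets $J'$ of at most $2V$ cells,
all meeting $\Lambda_{V^2}$, that have at most $2dk$ boundary faces. Such a
set is determined by its boundary, so there are $e^{O(k\log V)}=e^{o(I)}$ of
them. Let $T\in\cG$ be the event that at most $k$ bad cells meet
$\Lambda_{V^2}$ and that every such $J'$ satisfies
\begin{gather*}
\Big|\sum_{J'}(u_Q-\EE u_Q)\Big|+\Big|\sum_{J'}(\nu_Q-\EE\nu_Q)\Big|
 \le\frac V{\log V},\\
\Big|\sum_{J'}\mu_Q\Big|\le\frac{\sqrt{IV}}{\log V}
 \quad\text{if }|J'|\,\ell^d\le 2V/P_\infty .
\end{gather*}
Each sum splits into $2^d$ sums of independent terms. By Hoeffding's
inequality the first bound fails with probability at most
$\exp(-V/\log^CV)$. By Bernstein's inequality and (\ref{eq:moments}), the
second fails with probability at most
\[
C\exp\Big[-c\min\Big(\frac{rI}{\log^2V},\frac{\sqrt{IV}}{\ell^d\log V}\Big)\Big].
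\]
Together with (\ref{eq:bad}), this shows that the complement of $T$ is
negligible.

\emph{Step 4: conclusion.} Put $y=V^{1-\eta/2}$ and
\[
R'=R\cap T\cap\big\{\,\big|\EE[\,|\cC|\,|\,\cG]-V\big|\le y\,\big\}\in\cG .
\]
On $R$, Hoeffding's inequality shows that $|\cC|$ differs from its
conditional mean by more than $y$ only with negligible conditional
probability. So $\PP(R')$ lies between $q_V/2$ and
$2\sum_{|V'-V|\le2y}q_{V'}$. By Lemma~\ref{lem:reg}(b),
$\PP(R')=q_Ve^{o(V^\alpha)}$.

On $R'$ the set $J$ is one of the sets $J'$. The bad cells have total volume
at most $k\ell^d=o(\sqrt{IV})$. Step 3 gives first
$|J|\ell^dP_\infty=(1+o(1))V$, and then
\[
\EE[m(\cC)|\cG]=o(\sqrt{IV}),\qquad
\mathrm{Var}(m(\cC)|\cG)=(\kappa+o(1))V .
\]
We now use Kolmogorov's exponential bounds \cite{stout}. Let $Z$ be a sum of
independent centred variables bounded by $K$, with variance $s^2$. Then
$\log\PP(|Z|\ge z)=-(1+o(1))z^2/(2s^2)$, uniformly as $z/s\to\infty$ and
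$zK/s^2\to0$. Here $K=2\ell^d$, and small $z$ are covered by monotonicity.
Thus on $R'$
\[
\PP(|m(\cC)|\ge t\mid\cG)=\exp[-t^2/(2\kappa V)+o(I)] .
\]
This proves the upper bound on $q_V(t)$. It also proves the lower bound with
$q_V(t)$ replaced by $\max_{|V'-V|\le2y}q_{V'}(t)$. Apply the latter to
$V-\lceil2y\rceil$ and $t+2$. Lemmas~\ref{lem:glue} and \ref{lem:reg}(b) then
give the lower bound for the exact size $V$.
\end{proof}

\subsubsection{Stability of large sets}

Fix $\zeta<\gamma<\gamma'<1$. Define $L$, $V_1$ and $V_2$ by
\[
L=\lceil\exp B^{-\gamma}\rceil,\qquad V_1^\alpha=B^{-\gamma'},\qquad
V_2^\alpha=V_1^{d+2}.
\]
Then $\Phi(B)\ll\log L\ll V_1^\alpha$, and $V_1\le B^{-\gamma'd}$.

\begin{lemma}\label{lem:flow}
With probability at least $1-L^{-2}$, every $U\subset\Lambda_{L^{d+1}}$
satisfies
\[
|m(U\cap\cC_\infty)|\le C\,(\log L)(\log\log L)\,|\partial_0U| .
\]
\end{lemma}

\begin{proof}
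The lattice Laplacian has a fundamental solution $g$, with
$\sum_{y\sim x}(g(x)-g(y))=\delta_{x,0}$ and
$|g(x)-g(y)|\le C(1+|x|)^{1-d}$ for neighbours $x,y$ \cite{lawler}. For any
charges $X_z$ in a box containing $U$, Gauss's law reads
\begin{equation}\label{eq:gauss}
\sum_{z\in U}X_z=\sum_{x\in U,\;y\notin U,\;y\sim x}\phi_{xy},\qquad
\phi_{xy}=\sum_z\big(g(x-z)-g(y-z)\big)X_z .
\end{equation}
Let $\chi^{(j)}$ be $\chi$ with $r=2^j$. Put $\chi^{(-1)}=0$ and
$Y^{(j)}=\chi^{(j)}-\chi^{(j-1)}$. Choose $j_0$ with
$2^{j_0}\asymp\log^2L$. By (P2), $\chi^{(j_0)}$ is the indicator of
$\cC_\infty$ throughout $\Lambda_{L^{d+1}}$, except with probability
$L^{-3}$.

Take $X_z=(-1)^z(\chi^{(j_0)}_z-\EE\chi^{(j_0)}_z)$ in this box. Counting
bonds from the even and the odd sites of $U$ gives
$|m(U)|\le|\partial_0U|$, so the centring is harmless. It remains to bound
$\phi$.

Fix a bond $xy$ and $j\le j_0$. Cut the lattice into blocks of side
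$2^{j+1}$, indexed by $n\in\Z^d$, with $x$ in block $0$. Let $Z_n$ be the
contribution of $Y^{(j)}$ in block $n$ to $\phi_{xy}$, before centring. By
the bound on $g$ and by (P2),
\[
|Z_n|\le C2^j(1+|n|)^{1-d},\qquad \PP(Z_n\ne0)\le C2^{jd}e^{-c2^j}.
\]
So there is $\lambda_0>0$, independent of $j$, such that for
$|\lambda|\le\lambda_0$
\[
\log\EE e^{\lambda(Z_n-\EE Z_n)}\le\lambda^2\,\EE\big[Z_n^2e^{|\lambda Z_n|}\big]
\le C(1+|n|)^{2-2d}.
\]
The sum of the right side over the blocks in the box is at most $C\log L$.
The blocks form $2^d$ classes, and the $Z_n$ within a class are independent.
Therefore $|\sum_n(Z_n-\EE Z_n)|\le K\log L$, except with probability
$L^{C-cK}$. Take $K$ large and use a union bound over the bonds and over the
$O(\log\log L)$ values of $j$.
\end{proof}

A \emph{droplet} is a finite connected set $A\subset\cC_\infty$ for which
$\cC_\infty\setminus A$ is also connected.

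\begin{lemma}\label{lem:stable}
For small $B$ there is an event $\cW$ of probability at least $1-1/L$ on
which the following holds. Let $A\subset\cC_\infty$ be finite and connected,
with $|A|>V_1$, and let every bond of $\partial A$ have an end in
$\Lambda_L$. If $A$ is a droplet, or if $|A|\le V_2$, then
\[
B\,|m(A)|\le\tfrac14|\partial A|,\qquad |\partial A|\ge B\,|A|^\alpha .
\]
\end{lemma}

\begin{proof}
Use cells with $r=\lceil\log^4(1/B)\rceil$. Call a cell \emph{spoiled} if it
is bad or touches a bad cell. Any $j$ given cells are all spoiled with
probability at most $e^{-crj}$. Connectedness of sets of cells refers to
touching. Let $\cW$ be the event that the conclusion of Lemma~\ref{lem:flow}
holds and that
\begin{itemize}
\item[(i)] every connected set of $n\ge\log L$ cells that meets
$\Lambda_{2L}$ contains at most $n/2$ spoiled cells;
\item[(ii)] every cube $\Lambda_{V_2}(x)$ with $x\in\Lambda_{2L}$ meets at
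most $\log L$ spoiled cells.
\end{itemize}
There are at most $CL^dC^n$ sets in (i), and $r\gg\log V_2$. Union bounds
give $\PP(\cW)\ge1-1/L$.

Let $J_1$ be the set of cells meeting $A$, and $J_2$ the set of cells meeting
$\cC_\infty\setminus A$. Add each component of the remaining cells to $J_2$
if it touches $J_2$, and to $J_1$ otherwise. Call the results $J_1'$ and
$J_2'$. An infinite component must touch $J_2$, since otherwise it would have
a finite boundary and hence a finite complement. So the union $U$ of the
cells of $J_1'$ is finite.

Let $\Gamma$ be the set of cells of $J_1'$ that belong to $J_2'$ or touch it.
Then $\Gamma\subset J_1$, and $\Gamma$ meets $\Lambda_{2L}$. Moreover
\begin{equation}\label{eq:U}
|m(A)-m(U\cap\cC_\infty)|\le\ell^d|\Gamma|,\qquad
|A|^\alpha\le|\partial_0U|\le2d\ell^{d-1}|\Gamma| .
\end{equation}

Every $Q\in\Gamma$ is spoiled or lies within distance $2\ell$ of a bond of
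$\partial A$. Otherwise we could apply $(*)$ to $Q$ and then to the cells
touching it. All these cells would meet $A$ and miss
$\cC_\infty\setminus A$, contrary to $Q\in\Gamma$.

If $|A|\le V_2$, then (ii) gives
\begin{equation}\label{eq:Gamma}
|\Gamma|\le C|\partial A|+\log L .
\end{equation}
If $A$ is a droplet, regard the cells as closed cubes tiling $\mathbb R^d$.
Then $J_1'$ and $J_2'$ form two closed connected sets that cover
$\mathbb R^d$. Their intersection is connected, because $\mathbb R^d$ is
unicoherent. The cells of $\Gamma$ cover this intersection and each of them
meets it. So $\Gamma$ is connected, and (i) again gives (\ref{eq:Gamma}).

Since $|\partial A|\le CL^d$, in both cases $\Gamma$, and hence $U$, lies in
$\Lambda_{L^{d+1}}$. As $|A|>V_1$, Eq.~(\ref{eq:U}) gives
$|\Gamma|\gg\log L$, so that $|\Gamma|\le C|\partial A|$. By (\ref{eq:U}) and
Lemma~\ref{lem:flow},
\[
|m(A)|\le B^{-\gamma}\log^C(1/B)\,|\partial A|,\qquad
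|A|^\alpha\le\log^C(1/B)\,|\partial A| .
\]
Both claims follow for small $B$.
\end{proof}

Let $K\subset\cC_\infty$ be finite and connected. Its \emph{holes} are the
finite components of $\cC_\infty\setminus K$. Its \emph{hull} is the union of
$K$ and its holes. The hull and the holes are droplets, their boundaries
partition $\partial K$, and $m(K)=m(\text{hull})-\sum m(\text{holes})$.
Applying this to the components of any finite $F\subset\cC_\infty$, we obtain
distinct droplets $A_j$ with
\begin{equation}\label{eq:decomp}
\partial F=\bigsqcup_j\partial A_j,\qquad |m(F)|\le\sum_j|m(A_j)| .
\end{equation}

\subsubsection{Proof of Theorem \ref{thm:size}}

\emph{Small unstable sets.} Let $b\le2B$. A $b$-unstable set of size $V$ has
at most $2BV$ occupied neighbours, out of at most $2dV$. So each animal $A$
of size $V$ satisfies
\begin{equation}\label{eq:close}
\PP(A\text{ is $b$-unstable})\le(CV)^{2BV}w(A).
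\end{equation}
The prefactor is $e^{o(V^\alpha)}$ for $V\le B^{-d+\delta}$. A proper domain
has $|m|\ge1/B$, so Proposition~\ref{prop:md} proves (b).

Now let $t\in[1/(2B),2/B]$. For sizes with $V^{1-\eta}<t\le V$ we use
\[
q_V(t)\le q_V(V^{1-\eta})\le\exp(-cV^\alpha-cB^{-1+2\eta}).
\]
Choose $2\eta<\min(\delta,1-\zeta)$. Summing (\ref{eq:close}) then gives the
upper bound on $\sum N_B(V')$ in (c). It also gives
\begin{equation}\label{eq:count}
\EE\,\#\{2B\text{-unstable }A:\ \text{root }0,\ |A|\le V_1,\ |m(A)|\ge t\}
\le e^{-(1-o(1))\Phi(1/t)} .
\end{equation}

\emph{Lower bound in (c).} Join two animals of size $V-1$ with
$|m|\ge1/B+3$ as in Lemma~\ref{lem:glue}, but with opposite signs of $m$. The
resulting cluster has a bond whose removal leaves two parts, one with
$m>1/B$ and one with $m<-1/B$. If $\tau$ were constant on the cluster,
flipping one of the parts would lower the energy. So the cluster contains at
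least two proper domains, and the smallest has at most $V$ sites. Hence
\[
\sum_{V'\le V}N_B(V')\ge c\,q_{V-1}(1/B+3)^2 .
\]
For $V\le V_*$ we have $V^\alpha\le1/(B^2V)$, so Proposition~\ref{prop:md}
completes (c).

\emph{Upper bounds in (a).} Write $\Phi=\Phi(B)$ and $\Lambda=\Lambda_L$. Put
\[
F=\{x\in\cC_\infty\cap\Lambda:\tau_x=-1\},\qquad
\cE(F)=|\partial F|+B\,m(F).
\]
Changing $\tau$ on $\cC_\infty\cap\Lambda$ so that $F$ becomes $F'$ changes
the energy by $2\cE(F')-2\cE(F)+O(L^{d-1})$. Therefore
\begin{equation}\label{eq:min}
\cE(F)\le\cE(F')+CL^{d-1}\qquad\text{for all }F'\subset\cC_\infty\cap\Lambda .
\end{equation}
In particular $\cE(F)\le CL^{d-1}$.

Fix $0<\beta\le1$ and put $b=(1+\beta)B$. Let $Z$ be the number of
$b$-unstable sets of size at most $V_1$ that meet $\Lambda_{L+1}$. By
(\ref{eq:count}), $\EE Z\le|\Lambda|e^{-(1-o(1))\Phi(b)}$.

Decompose $F$ as in (\ref{eq:decomp}). On $\cW$ every $b$-unstable $A_j$ has
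size at most $V_1$. Every other $A_j$ satisfies
$|\partial A_j|-B|m(A_j)|\ge\beta|\partial A_j|/2$. Thus on $\cW$
\[
\tfrac\beta2|\partial F|\le CL^{d-1}+V_1Z,\qquad
B|m(F)|\le|\partial F|+V_1Z .
\]
The number of broken bonds in $\cC_\infty\cap\Lambda$ is
$|\partial F|+O(L^{d-1})$. The magnetisation of this set is
$m(\cC_\infty\cap\Lambda)-2m(F)$, where the first term has mean $O(1)$.
Taking expectations, the infinite cluster contributes at most
$e^{-(1-o(1))\Phi(b)}$ to $\rho$ and to $M$.

A finite cluster contributes to $\rho$ or to $M-M_0$ only if it contains a
proper domain. By (\ref{eq:count}) and (P1), the origin lies in such a
cluster with probability at most $V_1e^{-(1-o(1))\Phi}+e^{-cV_1^\alpha}$. Now
let $\beta\to0$ and use (\ref{eq:scale}). It follows that $\rho$ and $M-M_0$
are at most $e^{-(1-o(1))\Phi}$.

\emph{Lower bounds in (a).} A broken bond borders two domains, so
$n\le2\rho$. Also
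\[
B(M-M_0)\ge2\rho-C/L .
\]
On the infinite cluster this follows from $\cE(F)\le CL^{d-1}$. On a finite
cluster it follows by comparison with the better of the two states with
constant $\tau$. It therefore remains to show that
$n\ge e^{-(1+o(1))\Phi}$.

Let $V_0$ minimise $I_B$. Let $A$ be an animal with root $0$, size $V_0$ and
$|m(A)|\ge1/B+1$. Require that $A$ and $-e_1$ are occupied, that all other
neighbours of $A$ are vacant, and that $-2e_1$ is connected to infinity in
$\{x_1\le-2\}$. By (P4) this has probability $c\,w(A)$. It makes $A$ a subset
of $\cC_\infty$ with $|\partial A|=1$.

Two connected subsets of $\cC_\infty$ that are each cut off by one bond are
nested or disjoint. So those of size $V_0$ are disjoint. Each shape has
negative $m$ in half of its positions. Let $F'$ be the union of all such sets
in $\Lambda$ with $m\le-1/B-1$. Each contributes at most $-B$ to $\cE(F')$.
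By (\ref{eq:min}) and Proposition~\ref{prop:md},
\[
-\EE\,\cE(F)\ge cB\,|\Lambda|\,q_{V_0}(1/B+1)-CL^{d-1}
=|\Lambda|\,e^{-(1+o(1))\Phi}.
\]
On $\cW$, Eq.~(\ref{eq:decomp}) bounds $-\cE(F)$ by $V_1$ times the number of
$A_j$ of size at most $V_1$. Off $\cW$ it is at most $|\Lambda|$. So the
expected number of such $A_j$ is at least $|\Lambda|e^{-(1+o(1))\Phi}$.

All but $CL^{d-1}$ of them have their boundary inside $\Lambda$, and then all
their boundary bonds are broken. For each of these choose one boundary bond.
The domain at its inner end is proper and has at most $V_1$ sites. The chosen
bonds are distinct, so no domain is obtained more than $2dV_1$ times. Hence
$n\ge e^{-(1+o(1))\Phi}$. \qed

\subsection{RFIM}

Nothing similar happens in the RFIM. The following bound is of a known type,
and finer estimates are given in \cite{ffs,dingzhuang,wirth}. We include the
short proof for the sake of the comparison.

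\begin{proposition}\label{prop:rfim}
For small $\Delta$ the density of broken bonds in a ground state of the RFIM
is at most $e^{-c/\Delta}$ if $d=2$, and at most $e^{-c/\Delta^2}$ if
$d\ge3$.
\end{proposition}

\begin{proof}
Apply (\ref{eq:gauss}) with $X_z=B_z$ in $\Lambda_L$. Each $\phi_{xy}$ is
sub-Gaussian, with variance parameter at most $C\Delta^2\log L$ for $d=2$ and
$C\Delta^2$ for $d\ge3$. Take $\log L=c/\Delta$ and $\log L=c/\Delta^2$,
respectively, with $c$ small. Then $|\phi_{xy}|\le1/2$ on all bonds touching
$\Lambda_L$, except with probability $1/L$.

The set $F$ of down spins in $\Lambda_L$ satisfies
$|\partial_0F|+\sum_FB_z\le CL^{d-1}$, as in (\ref{eq:min}). On the event
above this gives $|\partial_0F|\le2CL^{d-1}$. So the density of broken bonds
is $O(1/L)$.
\end{proof}

Since $\zeta<1$, the DAFF has far more domain walls than the RFIM with any
$\Delta$ proportional to $B$.

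\section{DOMAIN STRUCTURES}

\subsection{DAFF}

Following \cite{esser}, we describe a domain $D$ by its volume $|D|$, its
wall energy $|\partial D|$, its magnetisation $|m(D)|$ and its spatial
extent. Fractions of domains are ratios of numbers per site.

\begin{theorem}\label{thm:structure}
There is $K=K(d,p)$ with the following property. For every $0<\delta<1$ and
all small $B$, all but a fraction $\exp(-c_\delta B^{-\zeta})$ of the finite
proper domains $D$ satisfy:
\begin{itemize}
\item[(i)] $V_*/K\le|D|\le KV_*$;
\item[(ii)] $|\partial D|=1$ and $1\le B|m(D)|\le1+\delta$;
\item[(iii)] some cube of volume at most $|D|$ contains at least
$|D|^{1-\delta}$ sites of $D$, and if $d=2$ then
$\operatorname{diam}D\le K|D|^{1/2}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:size}(a) it suffices to show that the exceptional domains
have density at most $e^{-(1+c_\delta)\Phi}$.

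\emph{Domains with $|D|>V_1$.} Those with $|D|>L$ have density at most $1/L$.
Those in finite clusters have density at most $e^{-cV_1^\alpha}$, by (P1).
Both bounds, and also $1-\PP(\cW)$, are less than $e^{-2\Phi}$.

So let $D\subset\cC_\infty$ have root $0$ and $V_1<|D|\le L$, and assume
$\cW$. Since $D$ is $B$-unstable, Lemma~\ref{lem:stable} forces $|D|>V_2$. By
(\ref{eq:decomp}), the sum of $|\partial A|-B|m(A)|$ over the hull and the
holes of $D$ is at most zero. By Lemma~\ref{lem:stable} the hull contributes
at least $\frac34B|D|^\alpha$. A hole contributes a negative amount only if
it is $B$-unstable and has size at most $V_1$, and it then contributes at
least $-BV_1$. So $D$ has at least $|D|^\alpha/(2V_1)\ge V_1^{d+1}/2$ holes
of this kind.

Call a site \emph{marked} if it is the root of a $B$-unstable set of size at
most $V_1$. This depends only on the sites within distance $V_1$. By
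(\ref{eq:count}) it has probability at most $e^{-(1-o(1))\Phi}$.

If $|D|\le e^{\Phi/(4d)}$, there are two marked sites more than $2V_1$ apart,
both within distance $2e^{\Phi/(4d)}$ of the origin. By independence this has
probability at most $e^{-(3/2-o(1))\Phi}$.

If $|D|>e^{\Phi/(4d)}$, note that a set is a hole of at most one domain,
namely the one containing its neighbours. By translation invariance and
(\ref{eq:count}), such domains have density at most
$2V_1e^{-\alpha\Phi/(4d)}e^{-(1-o(1))\Phi}$.

\emph{Domains with $|D|\le V_1$.} For large $K$, (P1) gives
$I_B(V)\ge3\Phi$ outside the range in (i). The summation that led to
(\ref{eq:count}) then proves (i).

By (\ref{eq:count}) and (\ref{eq:scale}), the domains with
$B|m(D)|>1+\delta$ have density at most $e^{-(1+c\delta)\Phi}$. All others
satisfy $1\le|\partial D|\le B|m(D)|<2$. This proves (ii).

For the first part of (iii), combine (\ref{eq:close}) with
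Lemma~\ref{lem:reg}(a), for the sizes allowed by (i). For the second part,
(P2) shows that the animals with root $0$ and diameter at least $C\Phi$ have
total weight at most $e^{-3\Phi}$ if $C$ is large. Use (\ref{eq:close})
again, note that $\Phi\asymp V_*^{1/2}$ for $d=2$, and enlarge $K$.
\end{proof}

Since $1/B=V_*^{1-1/(2d)}$, a typical domain has
\begin{equation}
|m(D)|\asymp|D|^{\theta},\qquad \theta=1-\frac1{2d}.
\end{equation}
Table~\ref{tab} compares this with the strong-field data and with the
Imry--Ma values. Our exponents relate typical values as $B\to0$, whereas
those of \cite{esser} are fits over all sizes at a fixed field.

\begin{table}[h]
\begin{tabular}{l||c|c||c|c||c|c}
 &\multicolumn{2}{c||}{Strong field \cite{esser}}
 &\multicolumn{2}{c||}{Imry--Ma}
 &\multicolumn{2}{c}{Weak field (Theorem \ref{thm:structure})}\\ \hline
$d$ & 2 & 3 & 2 & 3 & 2 & 3\\ \hline\hline
magnetisation exponent & 0.97 & 0.99 & 1/2 & 1/2 & 3/4 & 5/6\\
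wall energy exponent & 0.96 & 0.98 & 1/2 & 2/3 & 0 & 0\\
dimension & 1.64 & 2.14 & 2 & 3 & 2 & 3
\end{tabular}
\caption{Structural exponents of DAFF domains. In the last two columns the
dimension is meant in the sense of Theorem~\ref{thm:structure}(iii).}
\label{tab}
\end{table}

The constants can be made explicit under one further hypothesis, which was
not used above. Suppose that $-V^{-\alpha}\log q_V$ converges to a limit $a$.
For bond percolation, limits of this kind are given by the Wulff construction
\cite{wulff}. Minimising $aV^\alpha+1/(2\kappa B^2V)$ then gives
\[
\Phi(B)\sim(1+\alpha)\,a\,\bar V^{\alpha},\qquad
\bar V=(2\alpha a\kappa B^2)^{-d/(2d-1)} .
\]
The proof of (i) then shows that $|D|/\bar V\to1$ for all but a vanishing
fraction of the finite proper domains.

\subsection{RFIM}

Every boundary bond of an RFIM domain is broken. By the isoperimetric
inequality its wall energy is therefore at least $2d|D|^\alpha$, at any
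strength of the disorder. The domains of Theorem~\ref{thm:structure} have
diverging volume and wall energy one, and thus have no counterpart in the
RFIM.

\section{CONCLUSIONS}

In a weak field the domain statistics of the DAFF result from two competing
probabilities. Surrounding $V$ spins by vacancies, except at one bond, has
probability about $q_V$. Giving them the imbalance $1/B$ needed to break that
bond has probability about $\exp[-1/(2\kappa B^2V)]$. We have proved that the
optimum gives the logarithm of the domain density, of the wall density and of
the excess magnetisation, including the leading constant. This logarithm is
of order $-B^{-2/3}$ in two dimensions and $-B^{-4/5}$ in three.

The field-induced domains therefore do not follow a decreasing power law
above the cut-off $1/B$ of \cite{esser}. They are concentrated at the larger
sizes $B^{-4/3}$ for $d=2$ and $B^{-6/5}$ for $d=3$, and they obey neither
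the fractal nor the Imry--Ma scaling. The difference between the domains of
the DAFF and of the RFIM, seen numerically at strong disorder, persists at
arbitrarily weak fields.

These statements count domains by number. They do not contradict the
Imry--Ma description of the much larger and rarer domains that are expected
to contain most spins in two dimensions, nor a common critical behaviour of
the two models. For $N_B(V)$ at a single size we have proved only the upper
bound of Theorem~\ref{thm:size}(b). A matching lower bound at every size
remains open.

\end{document}
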